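\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Qp}{\Q_p}
\newcommand{\Qpbar}{\overline{\Q}_p}
\newcommand{\Zpbar}{\overline{\Z}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\gP}{\mathfrak{P}}
\newcommand{\gQ}{\mathfrak{Q}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\rbar}{{\bar r}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\thetabar}{\overline{\theta}}
\newcommand{\psibar}{\overline{\psi}}
\newcommand{\epsbar}{\overline{\varepsilon}}
\newcommand{\tv}{{\widetilde v}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ind}{\operatorname{Ind}}
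\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\pd}{{\mathrm{pd}}}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{aprop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{para}[thm]{}

\begin{document}

\title[Breuil--M\'ezard via dihedral representations]{The potentially Barsotti--Tate Breuil--M\'ezard conjecture via dihedral representations.}
\author{Claude}
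\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F80, 11F33.}

\begin{abstract}
We give a simpler proof of the theorem of Gee and Kisin on the Breuil--M\'ezard conjecture for two-dimensional potentially Barsotti--Tate representations, including their description of the multiplicities. An elementary comparison of lifting rings reduces the theorem to a statement about cycles for a semisimple residual representation. Such a representation has a dihedral globalisation, whose automorphic lifts can be built from Hecke characters. No potential automorphy theorem, automorphy lifting theorem or global theorem on Serre weights is quoted.
\end{abstract}

\maketitle
\tableofcontents

\section*{Overview.}

According to the Breuil--M\'ezard conjecture \cite{BM}, the multiplicities of the special fibres of potentially crystalline lifting rings are governed by the modular representation theory of $\GL_2$. Gee and Kisin \cite{GK} proved this for potentially Barsotti--Tate lifts, over every $p$-adic field with $p>2$. Their proof realises the local residual representation $\rbar$ inside a global automorphic one. As $\rbar$ is arbitrary, this requires a potential automorphy theorem, and further deep theorems are then needed to supply the global representation with automorphic lifts.

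We show that both steps can be avoided. The multiplicities attached to a non-split $\rbar$ can be read off, at a non-closed point, from the lifting rings of its semisimplification. So only semisimple representations need to be globalised, and for them we can use a representation induced from a character. The automorphic lifts that start the argument are then induced from characters too.

\section{Introduction.}

Let $K/\Qp$ be a finite extension with residue field $k$, and let $E/\Qp$ be a large finite extension with ring of integers $\cO$, uniformiser $\pi$ and residue field $\F$. Let $\rbar:G_K\to\GL_2(\F)$ be continuous. To a Hodge type $\lambda$ and an inertial type $\tau$ one attaches a potentially crystalline lifting ring $R_\rbar^{\lambda,\tau}$ and a representation $L_{\lambda,\tau}$ of $\GL_2(\cO_K)$ on a finite free $\cO$-module. For a Serre weight $\sigma$, let $n_{\lambda,\tau}(\sigma)$ be the multiplicity of $\sigma$ in $L_{\lambda,\tau}/\pi$. The definitions are recalled in \S\ref{sec:local}; the potentially Barsotti--Tate case is $\lambda=0$. We prove the main theorem of \cite{GK} (see Corollary~\ref{cor:main}).

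\begin{ithm}\label{thm:A}
Let $p>2$. There is a unique family of non-negative integers $\mu_\sigma(\rbar)$, indexed by the Serre weights, such that
\[e(R_\rbar^{0,\tau}/\pi)=\sum_\sigma n_{0,\tau}(\sigma)\mu_\sigma(\rbar)\]
for every inertial type $\tau$. Moreover:
\begin{enumerate}
\item $\mu_\sigma(\rbar)\neq0$ exactly when $\sigma$ is a predicted Serre weight for $\rbar$.
\item Let $K/\Qp$ be unramified and let $\lambda$ be a Hodge type lifting $\sigma$. If $\sigma$ is regular, then $\mu_\sigma(\rbar)=e(R_\rbar^{\lambda}/\pi)$, where $R_\rbar^\lambda$ is the crystalline lifting ring. If $\sigma$ is Fontaine--Laffaille regular, then $\mu_\sigma(\rbar)$ is $1$ or $0$ according as $\sigma$ is predicted or not.
\end{enumerate}
\end{ithm}

The proof has three steps. First, if $\rbar=\smat{\chi_1}{\beta}{0}{\chi_2}$ is non-split, then $\smat{\chi_1}{t\beta}{0}{\chi_2}$ is a lift to $\F[[t]]$ of $\rbar_0=\chi_1\oplus\chi_2$, and defines a prime $\gp$ of the lifting ring of $\rbar_0$. In \S\ref{subsec:ss} we conjugate by a diagonal matrix to show that
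\[e(R_\rbar^{\lambda,\tau}/\pi)=e\big((R_{\rbar_0}^{\lambda,\tau}/\pi)_\gp\big).\]
Second, class field theory realises $\rbar_0$ inside a global induced representation $\rhobar=\Ind\thetabar$ (Appendix~\ref{app}). After a solvable base change, each potentially diagonalizable component contains a lift $\Ind\theta$, which is visibly automorphic. It follows that these components lie in the support of a patched module (\S\ref{subsec:aut}). Third, the patched module gives a cycle $Z_\sigma$ for each $\sigma$, and $\mu_\sigma(\rbar)$ is the multiplicity of $Z_\sigma$ at $\gp$ (\S\ref{subsec:results}).

This removes the following ingredients from the proof in \cite{GK}:
\begin{itemize}
\item the inverse Galois and potential modularity theorems, based on the theorem of Moret-Bailly, that are used in \cite[Appendix A]{GK};
\item the potentially diagonalizable lifting theorem \cite[Thm.~A.4.1]{BLGG}, which relies, through Harris's tensor product trick, on automorphy lifting in dimension four;
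\item the main theorem of \cite{BLGG} on Serre weights for unitary groups;
\item the connectedness theorems of \cite[\S2.5]{KisFF} and \cite{Gee} for moduli of finite flat models;
\item the extraction of a tensor root from a product of systems of equations.
\end{itemize}
The one new ingredient is the elementary Proposition~\ref{prop:ss}. The later treatments of this theorem that we know of either take it as an input \cite{CEGS,EGstack} or follow the original strategy \cite{EG}, as does the extension to $\GL_3$ in \cite{BLHL}.

The argument is still global. It uses the usual foundations of the Taylor--Wiles--Kisin method, stated in \S\ref{sec:global}, and Kisin's results on lifting rings. For the supplements (1) and (2) we also quote, as \cite{GK} does, three purely local results, collected in Theorem~\ref{thm:quoted}. The deepest is the theorem of \cite{GLS} that two definitions of the predicted weights agree, which enters only in the last line of the proof that $\mu_\sigma(\rbar)\ne0$ implies that $\sigma$ is predicted. No result of \cite{GK} is used. Gee and Kisin go on to deduce the Buzzard--Diamond--Jarvis conjecture from Theorem~\ref{thm:A}; we have nothing to add to that deduction.

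Several of the ideas come from elsewhere. A footnote in the introduction of \cite{GK} suggests CM forms for semisimple $\rbar$, and notes that they cannot treat the non-split case. For $K=\Qp$, Hu--Tan \cite{HT} and Pa\v{s}k\=unas \cite{Pas} compare split and non-split deformation rings, in order to argue in the direction opposite to ours. That identities of cycles spread from one point to others is familiar from the Emerton--Gee stack \cite[\S8.3]{EGstack}, and semisimple points play this role in \cite{LLHLM}. Induced representations are used to realise diagonal points in \cite{BLGGT}, as auxiliary tensor factors. The fixed point argument of Lemma~\ref{lem:BT} is a simple case of the one in \cite[\S6]{BLHL}. The descent in Theorem~\ref{thm:pdaut} is the method of Khare and Wintenberger \cite{KW}. The use of patching to compute multiplicities is due to Kisin \cite{KisFM}; we use its refinements to cycles \cite{EG} and to a functor \cite{CEG}, and Scholze's ultrafilters \cite{Sch}.

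\subsection{Notation}
Throughout, $p>2$. The cyclotomic character $\varepsilon$ has Hodge--Tate weight $-1$, and the local Langlands correspondence is normalised as in \cite{GK}. We write $e(A)$ for the Hilbert--Samuel multiplicity of a Noetherian local ring $A$, and set $e(0)=0$.

Each argument below involves finitely many pairs $(\lambda,\tau)$. We enlarge $E\subset\Qpbar$ without comment, so that it contains the images of the relevant local fields, the representations that occur and the residual eigenvalues are rational, and the irreducible components that occur are geometrically irreducible. This does not change the numbers $e(R_\rbar^{\lambda,\tau}/\pi)$ and $n_{\lambda,\tau}(\sigma)$.

\section{Potentially crystalline lifting rings.}\label{sec:local}

\subsection{Types and Serre weights}

\begin{para}\label{para:rings}
A \emph{Hodge type} $\lambda$ is a family of pairs of integers $\lambda_{\varsigma,1}\ge\lambda_{\varsigma,2}$ indexed by the embeddings $\varsigma:K\to E$. An \emph{inertial type} $\tau$ is a two-dimensional representation of $I_K$ with open kernel which extends to the Weil group. A representation of $G_K$ has \emph{type} $(\lambda,\tau)$ if it is potentially crystalline of inertial type $\tau$, with $\varsigma$-Hodge--Tate weights $\lambda_{\varsigma,1}+1$ and $\lambda_{\varsigma,2}$. We omit $\tau$ when it is trivial.

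Let $R_\rbar$ be the universal lifting $\cO$-algebra of $\rbar$. By \cite{KisPST} it has a $p$-torsion free quotient $R_\rbar^{\lambda,\tau}$ such that a map from $R_\rbar$ to a finite local $E$-algebra factors through $R_\rbar^{\lambda,\tau}$ exactly when the resulting representation has type $(\lambda,\tau)$. If it is non-zero, $R_\rbar^{\lambda,\tau}[1/p]$ is formally smooth of pure dimension $4+[K:\Qp]$. By a \emph{component} we mean an irreducible component of $\Spec R_\rbar^{\lambda,\tau}$. Each $\Qpbar$-point lies on exactly one component.
\end{para}

\begin{para}\label{para:types}
Henniart's appendix to \cite{BM} constructs an irreducible representation $\sigma(\tau)$ of $\GL_2(\cO_K)$ with the following property. If $\Pi$ is an infinite-dimensional irreducible smooth representation of $\GL_2(K)$, then $(\Pi\otimes\sigma(\tau))^{\GL_2(\cO_K)}$ is a line when the Weil--Deligne representation of $\Pi$ has $N=0$ and inertial type $\tau$, and is zero otherwise. Put
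\[W_\lambda=\bigotimes_\varsigma\big({\det}^{\lambda_{\varsigma,2}}\otimes\Sym^{\lambda_{\varsigma,1}-\lambda_{\varsigma,2}}\cO_K^2\big)\otimes_{\cO_K,\varsigma}\cO,\]
and let $L_{\lambda,\tau}$ be a stable lattice in $W_\lambda\otimes\sigma(\tau)$.

A \emph{Serre weight} is an irreducible $\F$-representation $\sigma$ of $\GL_2(k)$. We say that $\lambda$ \emph{lifts} $\sigma$ if $W_\lambda/\pi\cong\sigma$, all the differences $\lambda_{\varsigma,1}-\lambda_{\varsigma,2}$ are at most $p-1$, and above each embedding $k\to\F$ there is at most one $\varsigma$ with $\lambda_\varsigma\ne(0,0)$. Every Serre weight has a lift. For $K/\Qp$ unramified, $\sigma$ is \emph{regular} if these differences are at most $p-2$, and \emph{Fontaine--Laffaille regular} if they are at most $p-3$.
\end{para}

\begin{defn}[{\cite[\S4]{BLGG}, \cite[\S4]{GLS}}]
A Serre weight $\sigma$ is \emph{predicted} for $\rbar$ if, for some $\lambda$ lifting $\sigma$, there is a crystalline lift of $\rbar$ of Hodge type $\lambda$ which is reducible (when $\rbar$ is reducible) or induced from a character of the unramified quadratic extension of $K$ (when $\rbar$ is irreducible).
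\end{defn}

The next lemma is also in \cite{GK}; we use a different relation to reach the Steinberg representation.

\begin{lem}\label{lem:span}
The classes of the $L_{0,\tau}/\pi$ generate the Grothendieck group of $\F$-representations of $\GL_2(\cO_K)$.
\end{lem}

\begin{proof}
This group is generated by the reductions of the irreducible $E$-representations of $\GL_2(k)$ \cite[Thm.~33]{Serre}. By Henniart's construction, each of these is a $\sigma(\tau)$, except for the twists of the Steinberg representation $\mathrm{St}$. The set of $\sigma(\tau)$ is stable under twisting, so it is enough to obtain $\mathrm{St}$.

Let $I$ and $J$ be the groups of matrices in $\GL_2(\cO_K)$ which are upper triangular modulo $\m_K$ and $\m_K^2$ respectively. Let $I_1$ be the pro-$p$ Sylow subgroup of $I$, and $J'=\cO_K^\times I_1$. Among the $\sigma(\tau)$ there is one induced from a character of $J$ of order $p$ (a principal series type of conductor $2$), and one induced from a character of $J'$ of order $p$ (the type of a supercuspidal representation of depth $1/2$). These characters are trivial modulo $\pi$. The class of an $\F$-representation of $I$ is determined by its restriction to the torus $(k^\times)^2$ of Teichm\"uller lifts. This torus acts on $I/J\cong k$ with two orbits, a fixed point and an orbit whose stabiliser is the scalars. Hence $[\Ind_J^I1]=[1]+[\Ind_{J'}^I1]$. Inducing to $\GL_2(\cO_K)$, we see that the reductions of our two types differ by $[1]+[\mathrm{St}]$.
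\end{proof}

\subsection{Potentially diagonalizable components}

\begin{para}\label{para:pd}
Suppose for a moment that $\rbar$ is trivial. Then each component of $R_\rbar^\lambda$ is stable under conjugation by $\GL_2(\Zpbar)$ \cite[Lem.~1.2.2]{BLGGT}. The component containing a diagonal lift $\psi_1\oplus\psi_2$ is also unchanged if the $\psi_i$ are multiplied by residually trivial unramified characters, since these twists form a family over the domain $\cO[[X_1,X_2]]$.

For general $\rbar$, a component $C$ of $R_\rbar^{\lambda,\tau}$ is \emph{potentially diagonalizable} if there is a finite extension $K'/K$, over which $\rbar$ and $\tau$ become trivial, such that the crystalline component containing the restriction of $C$ to $G_{K'}$ contains a diagonal lift. Any larger $K'$ then also works. This holds if and only if one point of $C$, or equivalently every point, is potentially diagonalizable in the sense of \cite[\S1.4]{BLGGT}. Let $R_\rbar^{\lambda,\tau,\pd}$ be the reduced quotient of $R_\rbar^{\lambda,\tau}$ given by the union of these components.
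\end{para}

\begin{lem}\label{lem:BT}
Every component of $R_\rbar^{0,\tau}$ is potentially diagonalizable.
\end{lem}

\begin{proof}
We may assume that $\rbar$ and $\tau$ are trivial. Let $e_K$ be the ramification index of $K$. Kisin attaches to $\rbar^\vee$ an \'etale $\varphi$-module $\cM$ over $(k\otimes\F)((u))$, and a projective $\F$-scheme $X$ classifying the $\varphi$-stable lattices in $\cM$ on which $\det\varphi$ is a unit times $u^{e_K}$ \cite[\S2.1, (2.5.1)]{KisFF}. The Breuil--Kisin module of a crystalline lift of Hodge type $0$ reduces to a point of $X$, and this gives a bijection between the connected components of $\Spec R_\rbar^0[1/p]$ and those of $X$ \cite[(2.4.6), (2.4.10)]{KisFF}.

Since $\rbar$ is split, $\cM=\cM_1\oplus\cM_2$, and scaling $\cM_1$ gives an action of $\mathbb{G}_m$ on $X$. As $X$ is projective, each connected component contains a fixed point, that is, a lattice $\gM_1\oplus\gM_2$ with $\gM_i\subset\cM_i$. Let $\varphi$ act on a generator of $\gM_i$ by $f_i$. In each factor $\F[[u]]$ of $(k\otimes\F)[[u]]$, the elements $f_1$ and $f_2$ are unit multiples of $u^h$ and $u^{e_K-h}$ for some $h$. In the corresponding factor $\cO[[u]]$ of $(W(k)\otimes\cO)[[u]]$, the Eisenstein polynomial of $K$ is a product of $e_K$ distinct linear factors, each congruent to $u$. Lift the units, lift $u^h$ to the product of $h$ of these factors, and lift $u^{e_K-h}$ to the product of the others. We obtain two Breuil--Kisin modules of rank one and height at most one. They give crystalline characters whose sum has Hodge type $0$ and specialises to $\gM_1\oplus\gM_2$.
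\end{proof}

The following results are needed only for parts (1) and (2) of Theorem~\ref{thm:A}.

\begin{thm}\label{thm:quoted}
Let $\lambda$ lift the Serre weight $\sigma$.
\begin{enumerate}
\item {\rm(Gee--Liu--Savitt \cite{GLS})} If $R_\rbar^\lambda\ne0$, then $\sigma$ is predicted for $\rbar$.
\item {\rm(Gao--Liu \cite[Thm.~3.0.3]{GL})} If $K/\Qp$ is unramified and $\sigma$ is regular, then every component of $R_\rbar^\lambda$ is potentially diagonalizable.
\item {\rm(Fontaine--Laffaille theory \cite[\S2.4.1]{CHT})} If $K/\Qp$ is unramified and $\sigma$ is Fontaine--Laffaille regular, then $R_\rbar^\lambda$ is zero or formally smooth over $\cO$.
\end{enumerate}
\end{thm}

\subsection{Passage to the semisimplification}\label{subsec:ss}

\begin{para}\label{para:p}
Let $\rbar_0$ be the semisimplification of $\rbar$. We define a prime $\gp$ of $R_{\rbar_0}$ containing $\pi$. If $\rbar$ is semisimple, $\gp$ is the maximal ideal. Otherwise we choose a basis in which $\rbar=\smat{\chi_1}{\beta}{0}{\chi_2}$, with $\beta(\gamma_0)=1$ for some $\gamma_0\in G_K$. The lift $\smat{\chi_1}{t\beta}{0}{\chi_2}$ of $\rbar_0=\chi_1\oplus\chi_2$ defines a surjection $R_{\rbar_0}\to\F[[t]]$, and $\gp$ is its kernel.
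\end{para}

\begin{prop}\label{prop:ss}
For every $(\lambda,\tau)$ we have $e(R_\rbar^{\lambda,\tau}/\pi)=e\big((R_{\rbar_0}^{\lambda,\tau}/\pi)_\gp\big)$.
\end{prop}

\begin{proof}
We may assume that $\rbar$ is not semisimple. Write $R=R_\rbar$, with maximal ideal $\m$, and $R_0=R_{\rbar_0}$. Let $r=\smat abcd$ and $r_0=\smat{a_0}{b_0}{c_0}{d_0}$ be the universal lifts. For a matrix $Y$, write $Y^{(s)}=\diag(s,1)\,Y\diag(s,1)^{-1}$. Put
\[P=R_0[[y]],\qquad \gP=(\gp,y),\qquad s=b_0(\gamma_0)/(1+y).\]
Then $P$ is an $\cO[[s]]$-algebra and $P/\gP=\F[[s]]$. So $P/\gP^n$ is finite over $\cO[[s]]$, and $P_n:=(P/\gP^n)[1/s]$ equals $P_\gP/\gP^nP_\gP$. We first show that the formulas $r_0=r^{(s)}$ and $1+y=b(\gamma_0)$ define compatible isomorphisms of $\cO[[s]]$-algebras
\begin{equation}\label{eq:iso}
P_n\cong(R/\m^n)((s)).
\end{equation}

Let $B=R/\m^n$. The subring $B[[s]][\m/s]$ of $B((s))$ is generated over $B[[s]]$ by finitely many nilpotent elements, so it is complete local Noetherian with residue field $\F$. Since $c$ takes values in $\m$, the representation $r^{(s)}=\smat{a}{sb}{c/s}{d}$ is a lift of $\rbar_0$ to this subring. Sending $y$ to $b(\gamma_0)-1$, we get a map $P\to B((s))$. It sends $s$ to $s$ and $\gP$ into $\m B((s))$, and so induces $P_n\to B((s))$.

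For the inverse, let $\mathfrak b\subset P$ be the ideal generated by the values of $b_0$, and let $A=P[\mathfrak b/s]\subset P[1/s]$, a $P$-algebra of finite type. The map $P[1/s]\to\F((s))$ sends $b_0/s$ to $\beta$, so it maps $A$ onto $\F[[s]]$. Let $\widehat A$ be the completion of $A$ along the kernel. This is a complete local Noetherian ring with residue field $\F$, and it maps to each $P_n$. Now $r_0^{(1/s)}=\smat{a_0}{b_0/s}{sc_0}{d_0}$ is a representation over $\widehat A$. It is continuous, because the $P$-linear map $\mathfrak b\to\widehat A$, $x\mapsto x/s$, is continuous by the Artin--Rees lemma. Its image over $\F[[s]]$ is the constant representation $\rbar$. It therefore defines a map $R\to\widehat A$ under which $\m^n$ dies in $P_n$, and hence a map $B((s))=B\otimes_\cO\cO[[s]][1/s]\to P_n$. Both composites fix $s$, $y$ and the entries of the universal lifts, and these generate the rings over $\cO[[s]][1/s]$. This proves \eqref{eq:iso}.

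Let $\widehat P=\varprojlim P_n$, the completion of $P_\gP$. It is flat over $R_0$. By \eqref{eq:iso} its maximal ideal is $\m\widehat P$, and by the local criterion it is also flat over $R$. Let $I\subset R$ and $I_0\subset R_0$ be the ideals cutting out the quotients of type $(\lambda,\tau)$. We claim that $I\widehat P=I_0\widehat P$. The quotient of $\widehat A[1/ps]$ by a power of a maximal ideal is a finite local $E$-algebra over which $r$ and $r_0$ are conjugate. By \ref{para:rings}, $I$ vanishes in a quotient of this algebra if and only if $I_0$ does. By Krull's intersection theorem, $I$ and $I_0$ generate the same ideal of $\widehat A[1/ps]$, and hence of $\widehat P[1/p]$. Both $\widehat P/I\widehat P$ and $\widehat P/I_0\widehat P$ are $p$-torsion free, by flatness. The claim follows.

Dividing \eqref{eq:iso} by this ideal and by $\pi$, we find that $R_\rbar^{\lambda,\tau}/\pi$ and $(R_{\rbar_0}^{\lambda,\tau}[[y]]/\pi)_\gP$ have the same Hilbert--Samuel function. The extra variable $y$ does not affect the multiplicity.
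\end{proof}

\begin{lem}\label{lem:predicted}
If $\sigma$ is predicted for $\rbar$, then for some $\lambda$ lifting $\sigma$ the point $\gp$ lies on a potentially diagonalizable component of $R_{\rbar_0}^\lambda$.
\end{lem}

\begin{proof}
Let $r$ be a lift of $\rbar$, of Hodge type $\lambda$, as in the definition. If $\rbar$ is irreducible, the lattice in $r$ is unique up to scaling, so $r$ is integrally induced, and becomes a sum of characters over the quadratic extension. If $\rbar$ is split, the sum of the two constituents of $r$ is a diagonal lift of $\rbar$. In both cases $\gp$ is the closed point, which lies on every component.

If $\rbar$ is non-split it has a unique stable line, so we may assume that $r=\smat{\psi_1}{b}{0}{\psi_2}$. The lift $\smat{\psi_1}{tb}{0}{\psi_2}$ of $\rbar_0$ defines a map $R_{\rbar_0}\to\cO[[t]]$. It factors through $R_{\rbar_0}^\lambda$, because its specialisation at any non-zero $t\in\pi\cO$ is isomorphic to $r$ over $E$. As $\cO[[t]]$ is a domain, the image of $\Spec\cO[[t]]$ lies in a component. This component contains $\gp$ (put $\pi=0$) and $\psi_1\oplus\psi_2$ (put $t=0$).
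\end{proof}

\section{Dihedral representations and algebraic automorphic forms}\label{sec:global}

\subsection{Dihedral data}

\begin{defn}\label{defn:datum}
A \emph{dihedral datum} consists of the following.
\begin{enumerate}
\item An imaginary CM field $F$, with maximal totally real subfield $F^+$, such that $F/F^+$ is unramified at all finite places and split above $p$.
\item A quadratic CM extension $F_2/F$ and a character $\thetabar:G_{F_2}\to\F^\times$ with $\thetabar\,\thetabar^c=\epsbar^{-1}$, such that $\rhobar=\Ind_{G_{F_2}}^{G_F}\thetabar$ is absolutely irreducible and unramified outside $p$. Here $c$ is complex conjugation.
\item A place $v_1$ of $F^+$, split as $\tv_1\tv_1^c$ in $F$, such that $\rhobar|_{G_{F_{\tv_1}}}$ is trivial and $F^+_{v_1}=\Q_\ell$, where $\ell\ge5$ is a primitive root modulo $p$.
\end{enumerate}
\end{defn}

\begin{para}\label{para:bc}
Fix a dihedral datum. Let $S_p$ be the set of places of $F^+$ above $p$, and choose a place $\tv$ of $F$ above each $v\in S_p$. Every lift of $\rhobar$ is unramified at $\tv_1$, since the maximal pro-$p$ quotient of $G_{\Q_\ell}$ is unramified.

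Call $F'=FF'^+$ an \emph{allowable} extension if $F'^+/F^+$ is solvable Galois, totally real and totally split at $v_1$, and $\rhobar(G_{F'})=\rhobar(G_F)$. The datum then restricts to a dihedral datum over $F'$. By \cite[Lem.~4.1.2]{CHT}, a number field has a solvable Galois extension with prescribed Galois completions at finitely many places, linearly disjoint from a given finite extension. So there are allowable extensions with prescribed Galois completions at any finite set of finite places other than $v_1$.
\end{para}

\begin{para}\label{para:aut}
A lift of $\rhobar$ to $\Zpbar$ is \emph{automorphic} if it is attached to a regular algebraic, conjugate self-dual, cuspidal automorphic representation of $\GL_2(\A_F)$. By solvable descent \cite[Lem.~1.4]{BLGHT}, a lift $\rho$ with $\rho^c\cong\rho^\vee\varepsilon^{-1}$ is automorphic if its restriction to an allowable extension is.

Let $m_\varsigma$ be integers indexed by the embeddings $\varsigma:F_2\to\Qpbar$, with $m_\varsigma+m_{\varsigma c}=1$. By \cite[Lem.~4.1.5]{CHT} there is an algebraic character $\psi$ of $G_{F_2}$ with Hodge--Tate weights $m_\varsigma$ and $\psi\psi^c=\varepsilon^{-1}$. Multiplying by the Teichm\"uller lift of $\thetabar/\psibar$ gives a lift $\theta$ of $\thetabar$ with the same two properties. It is potentially crystalline above $p$, and potentially unramified at the finitely many other places where it ramifies. If $\Ind\theta$ has distinct Hodge--Tate weights at each embedding of $F$, it is an automorphic lift of $\rhobar$, by automorphic induction.
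\end{para}

\subsection{Deformation rings}

\begin{para}
Let $\cG_2$ be the group of \cite[\S2.1]{CHT}. We have $\rhobar^c\cong\rhobar^\vee\epsbar^{-1}$. The resulting pairing is diagonal in an eigenbasis for $G_{F_2}$, because the two characters of $G_{F_2}$ in $\rhobar$ are distinct. It is therefore symmetric, and by \cite[Lem.~2.1.1]{CHT} $\rhobar$ extends to a homomorphism $G_{F^+}\to\cG_2(\F)$ with multiplier $\epsbar^{-1}$. We consider deformations of this extension with multiplier $\varepsilon^{-1}$.

A \emph{Taylor--Wiles set} is a finite set $Q$ of places $v$ of $F^+$, split as $\tv\tv^c$ in $F$, such that $\mathbf Nv\equiv1\pmod p$ and $\rhobar(\mathrm{Frob}_\tv)$ has distinct eigenvalues, together with a choice of eigenvalue $\alpha_v$. Let $R_Q$ classify the deformations which are unramified outside $S_p\cup Q$ and which, at $\tv$ for $v\in Q$, are the sum of a character lifting $\alpha_v$ and an unramified character. Let $\Delta_Q$ be the maximal $p$-quotient of $\prod_{v\in Q}k_v^\times$. Then $R_Q$ is an $\cO[\Delta_Q]$-algebra, and its quotient by the augmentation ideal is $R_\emptyset$.

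Let $R_Q^\square$ be the corresponding ring with framings at $S_p$. A choice of universal lifting identifies it with $R_Q\hotimes\cT$, where $\cT$ is a power series ring over $\cO$ in $4|S_p|$ variables \cite[Prop.~2.2.9]{CHT}. It is an algebra over $R^\loc=\widehat\bigotimes_{v\in S_p}R_v$, where $R_v$ is the lifting ring of $\rhobar|_{G_{F_\tv}}$.

In the global setting, $(\lambda,\tau)$ denotes a tuple $(\lambda_v,\tau_v)_{v\in S_p}$, and $C=(C_v)$ a tuple of components of the rings $R_v^{\lambda_v,\tau_v}$. Let $R_F^C$ be the quotient of $R_\emptyset$ classifying deformations whose restriction to each $G_{F_\tv}$ lies on $C_v$. We say that $C$ is \emph{automorphic} if $R_F^C$ has an automorphic $\Qpbar$-point.
\end{para}

\begin{prop}\label{prop:galois}\leavevmode
\begin{enumerate}
\item There is an integer $q\ge[F^+:\Q]$ and, for each $N\ge1$, a Taylor--Wiles set $Q_N$ of $q$ places with $\mathbf Nv\equiv1\pmod{p^N}$, such that $R_{Q_N}^\square$ is topologically generated over $R^\loc$ by $g=q-[F^+:\Q]$ elements.
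\item $\dim R_F^C\ge1$.
\item If $F'/F$ is allowable, restriction makes $R_\emptyset$ a finite algebra over the corresponding ring for $F'$.
\end{enumerate}
\end{prop}

\begin{proof}
By Definition~\ref{defn:datum}(3), $\epsbar$ maps $\ker\rhobar$ onto $\F_p^\times$. So $\rhobar|_{G_{F(\zeta_p)}}$ is absolutely irreducible, and $F\not\subset F^+(\zeta_p)$. Parts (2) and (3) are now \cite[Prop.~1.5.1 and Lem.~1.2.3]{BLGGT}.

Part (1) is \cite[Prop.~2.5.9]{CHT}, once we check that the image $H$ of $G_{F^+(\zeta_p)}$ in $\cG_2(\F)$ is big. The order of $H$ is prime to $p$, and an element of $H$ outside the identity component acts by $-1$ on the scalars in $\mathfrak{gl}_2$. Hence $H^0(H,\mathfrak{gl}_2)=H^1(H,\mathfrak{gl}_2)=0$. It remains to see that any non-zero $X\in\mathfrak{gl}_2$ has a non-zero diagonal entry in the eigenbasis of some non-scalar $h\in\rhobar(G_{F(\zeta_p)})$. If not, $\operatorname{tr}(hX)=0$ for all $h$ in this group, which contradicts absolute irreducibility.
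\end{proof}

\subsection{Algebraic automorphic forms}

\begin{para}
Let $G$ be the unitary group over $\cO_{F^+}$ of the standard Hermitian form on $\cO_F^2$. It is compact at infinity and unramified at every finite place. Let $U=\prod_vU_v$, where $U_v=G(\cO_{F^+_v})$ for $v\ne v_1$, and $U_{v_1}$ is the pro-$\ell$ Iwahori subgroup of $\GL_2(\Q_\ell)$. The latter is torsion free, as $\ell\ge5$. The places $\tv$ identify $\prod_{v\in S_p}U_v$ with $\Gamma=\prod_{v\in S_p}\GL_2(\cO_{F_\tv})$.

Let $W$ be a finite $\cO$-module with a continuous action of $\Gamma$, for example $L_{\lambda,\tau}=\bigotimes_vL_{\lambda_v,\tau_v}$. For $V\subset U$ open, let $S(V,W)$ be the module of functions $f:G(F^+)\backslash G(\A_{F^+}^\infty)\to W$ with $f(xu)=u_p^{-1}f(x)$ for $u\in V$. For a Taylor--Wiles set $Q$, let $U_0(Q)\subset U$ be the subgroup of Iwahori level at $Q$, and let $U_1(Q)$ be the kernel of the map $U_0(Q)\to\Delta_Q$ given by the lower right entries. Let $H_Q(W)$ be the localisation of $S(U_1(Q),W)$ at the maximal ideal of the Hecke algebra determined by $\rhobar$ and the $\alpha_v$.
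\end{para}

The next proposition records the standard automorphic input to the Taylor--Wiles method.

\begin{prop}\label{prop:hecke}
$H_Q$ is an exact functor to $R_Q$-modules, and:
\begin{enumerate}
\item $H_Q(W)$ is free over $\cO[\Delta_Q]$ if $W$ is $\cO$-free, and over $\F[\Delta_Q]$ if $\pi W=0$. Its module of $\Delta_Q$-coinvariants is $R_Q$-isomorphic to $H_\emptyset(W)$.
\item The image of $R_Q$ in $\End H_Q(L_{\lambda,\tau})$ is reduced, and its $\Qpbar$-points have type $(\lambda_v,\tau_v)$ at each $\tv$, $v\in S_p$.
\item The fibre of $H_\emptyset(L_{\lambda,\tau})$ at a $\Qpbar$-point of $R_\emptyset$ has dimension $2$ if the point is automorphic of type $(\lambda,\tau)$, and is zero otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
Exactness and freeness hold because $U$ acts freely on $G(F^+)\backslash G(\A^\infty_{F^+})$. For trivial coefficients and any level at $p$, the action of $R_Q$, its compatibility with $\Delta_Q$, and the comparison of the levels $U_0(Q)$ and $U$ are given by \cite[Prop.~3.4.4 and the proof of Thm.~3.5.1]{CHT}; see also \cite[\S2]{CEG}. All of these commute with $\Gamma$. They pass to general $W$, since $S(V,W/\pi^n)=(S(V',\cO)\otimes W/\pi^n)^\Gamma$, where $V'$ is obtained from $V$ by shrinking $\Gamma$ to a normal open subgroup acting trivially on $W/\pi^n$.

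For (2) and (3), the Hecke operators at the unramified split places act semisimply in characteristic zero, and $R_Q$ is topologically generated by traces \cite[Lem.~2.1.12]{CHT}. By \cite[Cor.~5.3, Thms.~5.4 and 5.9]{Lab}, base change matches the automorphic representations of $G$ which lift $\rhobar$ and are spherical at the inert places with the representations of $\GL_2(\A_F)$ in \ref{para:aut} which are unramified at those places, and each occurs with multiplicity one. Now apply local--global compatibility \cite{Car1,Car2} and \ref{para:types}. The factor $2$ is the dimension of the $U_{v_1}$-invariants of an unramified principal series.
\end{proof}

\section{Patching and multiplicities}

\subsection{The patched module}

\begin{para}
Keep the notation of \S\ref{sec:global}, and put
\[R_\infty=R^\loc[[x_1,\dots,x_g]],\qquad S_\infty=\cT[[\Z_p^q]].\]
Let $\ga$ be the kernel of the augmentation $S_\infty\to\cO$. Let $R_\infty^{\lambda,\tau}$ be the quotient of $R_\infty$ obtained by replacing each $R_v$ with $R_v^{\lambda_v,\tau_v}$. By \cite[Lem.~3.3]{BLGHT} and \cite[(3.4.12)]{KisFF}, it is $p$-torsion free with regular generic fibre, and its irreducible components $\Spec R_\infty^C$ are indexed by the tuples $C$. Each has dimension
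\[1+4|S_p|+[F^+:\Q]+g=\dim S_\infty.\]
We make $R_\emptyset$ an $R^\loc$-algebra by fixing a universal lifting.
\end{para}

\begin{prop}\label{prop:patch}
There are local homomorphisms $S_\infty\to R_\infty\to R_\emptyset$, whose composite kills $\ga$ and of which the second is a surjection of $R^\loc$-algebras, and a functor $W\mapsto M_\infty(W)$ to $R_\infty$-modules, such that:
\begin{enumerate}
\item if $W$ is $\cO$-free, then $M_\infty(W)$ is finite free over $S_\infty$, and there are $R_\infty$-isomorphisms $M_\infty(W)/\ga\cong H_\emptyset(W)$ and $M_\infty(W)/\pi\cong M_\infty(W/\pi)$;
\item $M_\infty$ is exact on modules killed by $\pi$;
\item $R_\infty$ acts on $M_\infty(L_{\lambda,\tau})$ through $R_\infty^{\lambda,\tau}$.
\end{enumerate}
\end{prop}

\begin{proof}
For each $N$, choose a universal lifting over $R_{Q_N}$ which reduces to the one over $R_\emptyset$. Choose also a surjection $\Z_p^q\to\Delta_{Q_N}$ and a surjection of $R^\loc$-algebras $R_\infty\to R_{Q_N}^\square$. Lift the map $S_\infty\to R_{Q_N}^\square$ to $i_N:S_\infty\to R_\infty$, and let $j_N$ be the surjection $R_\infty\to R_{Q_N}^\square/\ga=R_\emptyset$. Then $M_N(W)=H_{Q_N}(W)\otimes_\cO\cT$ is an $R_\infty$-module.

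Fix a non-principal ultrafilter $\mathcal U$ on the positive integers. By compactness, the $i_N$ and $j_N$ have limits $i$ and $j$ along $\mathcal U$. Modulo any open ideal of the target, these agree with $i_N$ and $j_N$ for $\mathcal U$-almost all $N$. In particular $j$ is surjective. Set
\[M_\infty(W)=\varprojlim_J\ \prod_{\mathcal U}M_N(W)/J,\]
where $J$ runs over the open ideals of $S_\infty$ and $\prod_{\mathcal U}$ is the ultraproduct. For fixed $J$, the modules $M_N(W)/J$ have bounded order, so they are killed by a fixed open ideal of $R_\infty$. Their ultraproduct is therefore isomorphic, as an $R_\infty$-module, to $M_N(W)/J$ for $\mathcal U$-almost all $N$, and $S_\infty$ acts on it through $i$.

For large $N$, the ideal $J$ contains the kernel of $S_\infty\to\cT[\Delta_{Q_N}]$. By Proposition~\ref{prop:hecke}(1), $M_N(W)/J$ is then free over $S_\infty/J$ if $W$ is $\cO$-free, and over $S_\infty/(J,\pi)$ if $\pi W=0$, of rank equal to that of $H_\emptyset(W)$. Also $M_N(W)/\ga\cong H_\emptyset(W)$ and $M_N(W)/\pi=M_N(W/\pi)$. This gives (1). It also gives (2), since short exact sequences of free modules stay exact modulo $J$, and ultraproducts and inverse limits of finite modules are exact. Finally, by Proposition~\ref{prop:hecke}(2), $R_v$ acts on $M_N(L_{\lambda,\tau})$ through a reduced $p$-torsion free ring all of whose $\Qpbar$-points have type $(\lambda_v,\tau_v)$. This gives (3).
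\end{proof}

\begin{lem}\label{lem:support}
The generic rank of $M_\infty(L_{\lambda,\tau})$ on $\Spec R_\infty^C$ is $2$ if $C$ is automorphic, and $0$ otherwise. If $C$ is automorphic, then $R_F^C$ is finite over $\cO$ and all its $\Qpbar$-points are automorphic.
\end{lem}

\begin{proof}
Write $M=M_\infty(L_{\lambda,\tau})$. As $M$ is finite free over $S_\infty$, it is zero or maximal Cohen--Macaulay over $R_\infty^{\lambda,\tau}$. By the Auslander--Buchsbaum formula, $M[1/p]$ is locally free over the regular ring $R_\infty^{\lambda,\tau}[1/p]$. Let $n$ be its rank on $\Spec R_\infty^C[1/p]$. At a $\Qpbar$-point of $R_\infty^C/\ga$, the fibre of $M$ is the fibre of $H_\emptyset(L_{\lambda,\tau})$. By Proposition~\ref{prop:hecke}(3), $n=2$ if this point comes from an automorphic point of $R_F^C$, and $n=0$ otherwise. In particular $n=2$ if $C$ is automorphic.

Suppose conversely that $n>0$. Then $R_\infty^C$ is a quotient of the image of $R_\infty$ in $\End_{S_\infty}M$, so it is finite over $S_\infty$. Hence $R_F^C$, being a quotient of $R_\infty^C/\ga$, is finite over $\cO$, and all its $\Qpbar$-points are automorphic by the previous paragraph. Since $\dim R_\infty^C=\dim S_\infty$, the map $\Spec R_\infty^C\to\Spec S_\infty$ is surjective. So $R_\infty^C/\ga$ has a $\Qpbar$-point, and $C$ is automorphic.
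\end{proof}

\subsection{Automorphic components}\label{subsec:aut}

It is in the next proof that we profit from $\rhobar$ being induced.

\begin{thm}\label{thm:pdaut}
If each $C_v$ is potentially diagonalizable, then $C$ is automorphic.
\end{thm}

\begin{proof}
Choose an allowable $F'/F$ such that, for each place $w$ of $F'$ above some $\tv$ with $v\in S_p$, the field $F'_w$ can serve as $K'$ in \ref{para:pd}. Thus $\rhobar|_{G_{F'_w}}$ is trivial, and $C_v$ restricts into a crystalline component $C'_w$ which contains a diagonal lift $\psi_{w,1}\oplus\psi_{w,2}$. Since $\rhobar|_{G_{F'_w}}$ is trivial, $w$ splits in $F'F_2$, say as $w_1w_2$.

By \ref{para:aut}, applied over $F'$, there is a lift $\theta$ of $\thetabar|_{G_{F'F_2}}$ with $\theta\theta^c=\varepsilon^{-1}$, whose Hodge--Tate weights at each $w_i$ are those of $\psi_{w,i}$. It is unramified above $v_1$ by \ref{para:bc}. After enlarging $F'$ we may therefore assume that $\theta$ is crystalline above $p$ and unramified elsewhere. The restriction of $\theta$ at $w_i$ then differs from $\psi_{w,i}$ by a residually trivial unramified character. By \ref{para:pd}, the automorphic lift $\Ind\theta$ lies on every $C'_w$. So the tuple $C'=(C'_w)$ is automorphic.

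By Lemma~\ref{lem:support} over $F'$, the ring $R_{F'}^{C'}$ is finite over $\cO$, and all its $\Qpbar$-points are automorphic. Restriction gives a map $R_{F'}^{C'}\to R_F^C$, which is finite by Proposition~\ref{prop:galois}(3). Hence $R_F^C$ is finite over $\cO$, and it has a $\Qpbar$-point by Proposition~\ref{prop:galois}(2). This point is automorphic over $F'$, and so over $F$ by solvable descent.
\end{proof}

\subsection{Local results}\label{subsec:results}

\begin{para}
We return to local notation. Let $\rbar_0:G_K\to\GL_2(\F)$ be semisimple, and write $R_0=R_{\rbar_0}$. A \emph{cycle} is a $\Q$-linear combination of the primes $\gq$ of $R_0$ with $\pi\in\gq$ and $\dim R_0/\gq=4+[K:\Qp]$. We order cycles coefficientwise. A quotient $A$ of $R_0/\pi$ of at most this dimension has the cycle $Z(A)=\sum_\gq\len(A_\gq)\,\gq$.
\end{para}

\begin{thm}\label{thm:cycles}
There are cycles $Z_\sigma\ge0$ such that, for all $(\lambda,\tau)$,
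\[Z(R_0^{\lambda,\tau,\pd}/\pi)\ \le\ \sum_\sigma n_{\lambda,\tau}(\sigma)Z_\sigma\ \le\ Z(R_0^{\lambda,\tau}/\pi).\]
\end{thm}

\begin{proof}
By Proposition~\ref{prop:global} there is a dihedral datum with $F_\tv\cong K$ and $\rhobar|_{G_{F_\tv}}\cong\rbar_0$ for all $v\in S_p$. Fix $v_0\in S_p$. For each $v\ne v_0$ in $S_p$, fix $\tau_v$ with $R_v^{0,\tau_v}\ne0$; for example, take the inertial type of a lift $\Ind\theta$ of Hodge type $0$. Put
\[R'=\Big(R_0\hotimes\widehat{\bigotimes}_{v\ne v_0}R_v^{0,\tau_v}\Big)[[x_1,\dots,x_g]],\qquad M(W)=M_\infty\Big(W\otimes\bigotimes_{v\ne v_0}L_{0,\tau_v}\Big),\]
where $W$ is a representation of $\GL_2(\cO_K)$ placed at $v_0$. The ring $R'$ is a quotient of $R_\infty$, and is faithfully flat over $R_0$. For each $\gq$, choose a prime $\gQ$ of $R'$ minimal over $\gq R'$. By flatness it lies over $\gq$. Put $m_\gq=\len(R'/\gq R')_\gQ$ and, regarding $\gQ$ as a prime of $R_\infty$, define
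\[Z_\sigma=\sum_\gq\frac{\len M(\sigma)_\gQ}{2m_\gq}\,\gq.\]
Each $\sigma$ has the form $W_\lambda/\pi$, so the upper bound below shows that this is a finite sum with finite coefficients.

Fix $\gq$. Let $D=R_0^{\lambda,\tau}\otimes_{R_0}R'_\gQ$ and $D^\pd=R_0^{\lambda,\tau,\pd}\otimes_{R_0}R'_\gQ$. By flatness and Proposition~\ref{prop:patch}, the coefficients of $\gq$ in the three cycles of the theorem are the numbers $\len(X/\pi)/2m_\gq$ for
\[X=(D^\pd)^{\oplus2},\qquad X=M(L_{\lambda,\tau})_\gQ,\qquad X=D^{\oplus2}.\]
These are finite $\pi$-torsion free modules over $D$, which is zero or a reduced local ring of dimension one. For any such module \cite[Lem.~A.2.7]{Ful},
\[\len(X/\pi)=\sum_{\mathfrak r}\operatorname{rank}_{\mathfrak r}(X)\cdot\len D/(\mathfrak r,\pi),\]
where $\mathfrak r$ runs over the minimal primes of $D$. So it is enough to compare generic ranks. Each $\mathfrak r$ corresponds to a tuple $C$, and $C_v$ is potentially diagonalizable for $v\ne v_0$ by Lemma~\ref{lem:BT}. If $C_{v_0}$ is potentially diagonalizable, all three ranks are $2$, by Theorem~\ref{thm:pdaut} and Lemma~\ref{lem:support}. Otherwise the first is $0$, the second is $0$ or $2$, and the third is $2$.
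\end{proof}

\begin{cor}\label{cor:main}
Theorem~\ref{thm:A} holds for every continuous $\rbar:G_K\to\GL_2(\F)$.
\end{cor}

\begin{proof}
Let $\rbar_0$ and $\gp$ be as in \ref{para:p}. For a cycle $Z=\sum n_\gq\gq$, put $e_\gp(Z)=\sum n_\gq\,e((R_0/\gq)_\gp)$. The ring $R_0$ is catenary, so the rings $(R_0/\gq)_\gp$ with $\gq\subset\gp$ all have the same dimension. By the associativity formula for multiplicities, $e_\gp(Z(A))=e(A_\gp)$ whenever $A$ is zero or of pure dimension $4+[K:\Qp]$. Define
\[\mu_\sigma(\rbar)=e_\gp(Z_\sigma)\in\Q_{\ge0}.\]
Theorem~\ref{thm:cycles} and Proposition~\ref{prop:ss} give
\begin{equation}\label{eq:bounds}
e\big((R_0^{\lambda,\tau,\pd}/\pi)_\gp\big)\le\sum_\sigma n_{\lambda,\tau}(\sigma)\mu_\sigma(\rbar)\le e\big((R_0^{\lambda,\tau}/\pi)_\gp\big)=e(R_\rbar^{\lambda,\tau}/\pi).
\end{equation}
For $\lambda=0$ the two bounds agree, by Lemma~\ref{lem:BT}, and we obtain the formula of the theorem. By Lemma~\ref{lem:span} we can write $[\sigma]=\sum_\tau a_\tau[L_{0,\tau}/\pi]$ with $a_\tau\in\Z$, and the formula forces $\mu_\sigma(\rbar)=\sum_\tau a_\tau e(R_\rbar^{0,\tau}/\pi)$. So the $\mu_\sigma(\rbar)$ are integers, and are unique. In particular they do not change when $E$ is enlarged to accommodate further types.

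Now let $\lambda$ lift $\sigma$, and let $\tau$ be trivial, so that the sum in \eqref{eq:bounds} is $\mu_\sigma(\rbar)$.

(1) If $\sigma$ is predicted, then by Lemma~\ref{lem:predicted} the lower bound is positive for some such $\lambda$. Conversely, if $\mu_\sigma(\rbar)\ne0$, the upper bound shows that $R_\rbar^\lambda\ne0$, and $\sigma$ is predicted by Theorem~\ref{thm:quoted}(1).

(2) If $K/\Qp$ is unramified and $\sigma$ is regular, the two bounds agree by Theorem~\ref{thm:quoted}(2) applied to $\rbar_0$. Thus $\mu_\sigma(\rbar)=e(R_\rbar^\lambda/\pi)$. If $\sigma$ is Fontaine--Laffaille regular, this is $0$ or $1$ by Theorem~\ref{thm:quoted}(3), and part (1) says which.
\end{proof}

\appendix
\section{Realising semisimple representations globally}\label{app}

\begin{aprop}\label{prop:global}
Let $\rbar_0:G_K\to\GL_2(\F)$ be semisimple. After enlarging $\F$, there is a dihedral datum and a choice of places $\tv$ such that $F_\tv\cong K$ and $\rhobar|_{G_{F_\tv}}\cong\rbar_0$ for every $v\in S_p$.
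\end{aprop}

\begin{proof}
Either $\rbar_0$ is a sum of two characters, or it is induced from a character of the unramified quadratic extension of $K$. Let $K_2$ be $K\times K$ in the first case, and that extension in the second. Let $\ell\ge5$ be a prime which is a primitive root modulo $p$.

By Krasner's lemma and weak approximation, there are totally real fields $F^+\subset F_2^+$, in which $\ell$ splits completely, with $F^+\otimes\Qp=K$ and $F_2^+\otimes\Qp=K_2$. Let $F\subset F_2$ be their composita with an imaginary quadratic field in which $p$ and $\ell$ split. Let $v$ be the place of $F^+$ above $p$, let $v_1$ be a place above $\ell$, and let $v_2\nmid p\ell$ be a place which splits completely in $F_2$. Choose places $\tv,\tv_1,\tv_2$ of $F$ above them, and let $\Sigma$ be the set of places of $F_2$ above these three. Then $\Sigma$ and $\Sigma^c$ are disjoint.

By \cite[Lem.~4.1.5]{CHT} there is a character $\psibar:G_{F_2}\to\F^\times$ with $\psibar\,\psibar^c=\epsbar^{-1}$. By \cite[Lem.~4.1.1]{CHT} there is a character $\phi:G_{F_2}\to\F^\times$ which is trivial at $\Sigma^c$ and has any prescribed restrictions at $\Sigma$. So $\thetabar=\psibar\phi/\phi^c$ satisfies $\thetabar\,\thetabar^c=\epsbar^{-1}$, and we may prescribe it at $\Sigma$. We do this so that $\rhobar=\Ind\thetabar$ is isomorphic to $\rbar_0$ at $\tv$, is trivial at $\tv_1$, and is a sum of two distinct characters at $\tv_2$. The last condition shows that $\thetabar$ differs from its conjugate under $\operatorname{Gal}(F_2/F)$, so $\rhobar$ is absolutely irreducible.

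It remains to remove the ramification away from $p$. Let $\Omega$ be the Galois closure over $F^+$ of the extension of $F$ cut out by $\rhobar$. It is unramified at $v_1$, because $\rhobar^c\cong\rhobar^\vee\epsbar^{-1}$. By \cite[Lem.~4.1.2]{CHT} there is a totally real Galois extension of $F^+$ which is linearly disjoint from $\Omega$, is totally split at $v$ and $v_1$, and has the same completions as $\Omega$ at the finite places other than $v$ where $\Omega/F^+$ ramifies. Base change to this extension gives the required datum.
\end{proof}

\end{document}
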